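\documentclass[12pt,oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\saw}[1]{(\mkern -2mu(#1)\mkern -2mu)}
\DeclareMathOperator{\sgn}{sgn}

\title[Restricted averages of Dedekind sums]{On restricted averages of Dedekind sums: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Minelli, Sourmelidis and Technau on the average of Dedekind sums over the Farey fractions in $[0,\alpha)$, for rational $\alpha$.
The Dedekind sum is written as a signed count of Farey intervals.
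After one summation by parts, only the intervals ending at $0$ and at $\alpha$ contribute to the main term.
The same argument treats every irrational $\alpha$, rather than almost every one, and gives the bias of the by-excess Euclidean algorithm with a smaller error term.
\end{abstract}

\maketitle

\section{Introduction and main results}

Dedekind sums average to zero over the unit interval, but they have a positive bias on each shorter interval $[0,\alpha)$.
This note gives a direct way to compute that bias.

\subsection{Dedekind sums}

Put $\saw{x}=x-\lfloor x\rfloor-\frac12$ for $x\in\RR\setminus\ZZ$ and $\saw{x}=0$ for $x\in\ZZ$.
The \emph{Dedekind sum}
\[
s(a,b)=\sum_{n=1}^{b}\saw{n/b}\,\saw{na/b}\qquad(a\in\ZZ,\ b\in\NN)
\]
depends only on $a/b$ modulo $1$, and is also written $s(a/b)$.
The only other property we need is the reciprocity law \cite[Chapter~2]{RG}: for coprime $a,b\in\NN$,
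\begin{equation}\label{eq:reciprocity}
12s(a,b)+12s(b,a)=\frac ab+\frac ba+\frac1{ab}-3.
\end{equation}

Let $\FF(Q)$ be the set of rationals in $[0,1]$ with denominator at most $Q$, and let $\FF_\alpha(Q)=\FF(Q)\cap[0,\alpha)$.
Ito~\cite{Ito} conjectured that the mean of $s$ over $\FF_{1/2}(Q)$ tends to infinity with $Q$.
Minelli, Sourmelidis and Technau proved this in~\cite{MST1}, and passed from $1/2$ to other cuts in~\cite{MST2}.
The main theorem of the latter paper \cite[Theorem~1.1]{MST2} is the following formula, stated there for $\alpha\le1/2$ and with error term $O_\alpha(1)$.

\begin{thm}\label{thm:rational}
Let $\alpha=v/w\in(0,1]$ be in lowest terms. Then, for $Q\ge2$ and with an absolute implied constant,
\[
\frac1{\sharp\FF(Q)}\sum_{x\in\FF_\alpha(Q)}s(x)
=\frac1{12}\Bigl(1-\frac1{w^2}\Bigr)\log Q+O(\log 2w).
\]
\end{thm}

For irrational cuts, an asymptotic formula is proved in \cite[Theorem~1.2]{MST2} outside a set of measure zero, and the general case is left open.
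Our argument needs no exceptional set.

\begin{thm}\label{thm:irrational}
For every irrational $\alpha\in(0,1)$,
\[
\frac1{\sharp\FF(Q)}\sum_{x\in\FF_\alpha(Q)}s(x)
=\frac1{12}\log Q+o_\alpha(\log Q)\qquad(Q\to\infty).
\]
If $\alpha$ is not a Liouville number, then the error term is $O_\alpha(1)$.
\end{thm}

\subsection{The number of steps of Euclidean algorithms}

Let $x=[0;a_1,\dots,a_r]$ be a rational number in $(0,1)$.
Barkan~\cite{Barkan} and Hickerson~\cite{Hickerson} showed that $12s(x)=a_1-a_2+a_3-\dotsb+O(1)$.
Let $\ell(x)$ be the number of partial quotients $b_i\ge2$ in the expansion $x=1-1/(b_1-1/(b_2-\dotsb))$ produced by the by-excess Euclidean algorithm, and put $\ell(0)=\ell(1)=0$.
By Myerson \cite[Lemma~5]{Myerson},
\begin{equation}\label{eq:myerson}
\ell(x)=a_1+a_3+a_5+\dotsb+O(1).
\end{equation}
Zhabitskaya~\cite{Zhabitskaya} proved, in a more precise form, that the mean of $\ell$ over $\FF(Q)$ is $M(Q)+O(1)$, where
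\[
M(Q)=\frac{(\log Q)^2}{2\zeta(2)}+\frac{\log Q}{\zeta(2)}\Bigl(2\gamma-\frac32-2\frac{\zeta'(2)}{\zeta(2)}\Bigr)
\]
and $\gamma$ is Euler's constant.

The proofs in \cite{MST1,MST2} evaluate the restricted averages of $\ell(x)$ and $\ell(1-x)$ to second order and then subtract them.
In the tradition of Lochs~\cite{Lochs} and Heilbronn~\cite{Heilbronn}, each average is turned into a lattice point count in four variables.
That count is split into five ranges, which are evaluated separately with the help of Weil's bound and estimates from~\cite{Zhabitskaya}.

We use essentially the same four variables, and we also use the equidistribution of modular inverses.
The difference is that we subtract first and do not evaluate the count.
Two of the variables are absorbed into a weight $N(m,n)$ which is monotone in $n$, and one summation by parts then replaces all five ranges.
Any power saving in the equidistribution is enough, so Weil's bound is not needed.

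The restricted average of $\ell$ thus plays no part in our proof of Theorems~\ref{thm:rational} and~\ref{thm:irrational}.
It can, however, be found in the same way.

\begin{thm}\label{thm:excess}
Let $\alpha=v/w\in(0,1]$ be in lowest terms and let $Q\ge2$. Then
\[
\frac1{\sharp\FF(Q)}\sum_{x\in\FF_\alpha(Q)}\ell(x)
=\alpha M(Q)+\frac{\log Q}{\zeta(2)}\sum_{r\ge1}\frac{\lceil\alpha r\rceil-\alpha r}{r^2}+O(\log2w)
\]
and
\[
\frac1{\sharp\FF(Q)}\sum_{x\in\FF_\alpha(Q)}\bigl(\ell(x)-\ell(1-x)\bigr)
=\Bigl(1-\frac1{w^2}\Bigr)\log Q+O(\log2w).
\]
\end{thm}

This sharpens \cite[Theorem~1.3]{MST2}, where the series over $r$ is denoted by $\alpha F(\alpha)$.
There one assumes $w<Q^{1/2}$, and the error terms are $O(\ell(\alpha)+(\log w)^2)$ and $O(\ell(1-\alpha)+(\log w)^2)$.

\subsection{Structure of the paper}

Section~\ref{sec:aux} contains three lemmas, all of classical type and all proved in full.
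In \S\ref{sec:main} we deduce Theorems~\ref{thm:rational} and~\ref{thm:irrational} from Proposition~\ref{prop:main}, which is proved in \S\ref{sec:prop}.
Theorem~\ref{thm:excess} and some remarks on the error terms are left to \S\ref{sec:remarks}.

\subsection{Notation}

Throughout, $Q\ge2$ and $\NN=\{1,2,\dots\}$.
Implied constants depend only on the parameters shown as subscripts.
We write $e(t)=e^{2\pi it}$, and $\bar x$ is the inverse of a unit $x$ modulo $m$.
The functions of Euler and M\"obius are $\varphi$ and $\mu$, and $\tau$ counts divisors.
We use the textbook estimates $\tau(m)\ll_\epsilon m^\epsilon$, $\varphi(m)\gg_\epsilon m^{1-\epsilon}$ and
\begin{equation}\label{eq:fareycount}
\sharp\FF(Q)=\frac{Q^2}{2\zeta(2)}+O(Q\log Q).
\end{equation}

\section{Auxiliary results}\label{sec:aux}

\subsection{A lemma on modular inversion}

The following is a weak form of a well-known estimate (see \cite[Theorem~13]{Shparlinski}).
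We prove it by Kloosterman's fourth moment argument~\cite{Kloosterman}.

\begin{lem}\label{lem:inverses}
Let $m\in\NN$, and let each of $\mathcal A$ and $\mathcal B$ be a set of at most $m$ consecutive integers. For either choice of sign,
\[
\sharp\{(k,n)\in\mathcal A\times\mathcal B: kn\equiv\pm1\bmod m\}
=\frac{\varphi(m)}{m^2}\,\sharp\mathcal A\,\sharp\mathcal B+O(m^{4/5}).
\]
\end{lem}

\begin{proof}
Replacing $\mathcal B$ by $-\mathcal B$ if necessary, we may take the plus sign.
Let $K(g,h)=\sum_x e((gx+h\bar x)/m)$, where $x$ runs over the units modulo $m$.
By orthogonality, $\sum_{g,h\bmod m}|K(g,h)|^4=m^2V$, where $V$ counts the quadruples of units with
\[
x_1+x_2\equiv x_3+x_4,\qquad \bar x_1+\bar x_2\equiv\bar x_3+\bar x_4\pmod m.
\]
Clearing denominators and eliminating $x_4$ gives
\[
(x_1+x_2)(x_1-x_3)(x_2-x_3)\equiv0\pmod m.
\]
Call the three factors $y_1,y_2,y_3$.
Then $m=d_1d_2d_3$ for some $d_i\mid y_i$, and each such factorisation of $m$ allows $m^2$ triples $(y_1,y_2,y_3)$ modulo $m$.
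Each triple comes from at most two quadruples, because $2x_1=y_1+y_2-y_3$.
Hence $V\le2\tau(m)^2m^2$.

Let $d=\gcd(g,h,m)$.
We have $K(gt,h\bar t)=K(g,h)$ for every unit $t$, and the pair $(gt,h\bar t)$ modulo $m$ determines $t$ modulo $m/d$.
So $|K(g,h)|^4$ occurs at least $\varphi(m)/d$ times in the fourth moment, and therefore
\[
K(g,h)\ll_\epsilon d^{1/4}m^{3/4+\epsilon}.
\]

Expand the indicator function of $\mathcal A$ modulo $m$ as $\sum_{-m/2<g\le m/2}A_g\,e(gx/m)$.
Then $A_0=\sharp\mathcal A/m$, and summing a geometric series gives $|A_g|\le1/(1+|g|)$.
Define $B_h$ in the same way from $\mathcal B$.
The number to be estimated is $\sum_{g,h}A_gB_hK(g,h)$, and the pair $(0,0)$ gives the main term.
The other pairs with $\gcd(g,h,m)=d$ satisfy $\sum|A_gB_h|\ll d^{-1}(\log2m)^2$.
Summing over $d\mid m$, we get an error $\ll_\epsilon\tau(m)m^{3/4+\epsilon}(\log2m)^2$, which is $O(m^{4/5})$ for a small fixed $\epsilon$.
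\end{proof}

\subsection{Farey intervals}

A \emph{Farey interval} is an open interval $J=(k/m,k'/m')\subseteq(0,1)$ with $k,k'\in\ZZ$, $m,m'\in\NN$ and $k'm-km'=1$.
Its length is $1/(mm')$, and its \emph{sign} is
\[
\sigma(J)=\sgn(m'-m).
\]
Thus $J$ is positive if the smaller denominator is on the left, and negative if it is on the right.
Only $(0,1)$ has sign $0$.
We recall three standard facts (cf.\ \cite[\S4.5]{GKP}).

\begin{enumerate}
\item[(F1)] The mediant $(k+k')/(m+m')$ cuts $J$ into two Farey intervals, a positive one on the left and a negative one on the right.
By induction on $m+m'$, every Farey interval is obtained from $(0,1)$ by such cuts.
So the Farey intervals containing a given point form a chain, each being one of the two parts of the previous one.

\item[(F2)] The Farey intervals with a given reduced left end point $k/m\in[0,1)$ correspond, through their other denominator, to the $n\in\NN$ with $kn\equiv-1\bmod m$.
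Those with right end point $k/m\in(0,1]$ correspond to the $n\in\NN$ with $kn\equiv1\bmod m$.

\item[(F3)] Since $k'm-km'=1$, the reduced fractions in $J$ are exactly the fractions $(pk+qk')/(pm+qm')$ with coprime $p,q\in\NN$.
We call $(p,q)$ the \emph{coordinates} of such a fraction in $J$.
\end{enumerate}

For arbitrary $m,n\in\NN$, put
\[
N(m,n)=\sharp\{(p,q)\in\NN^2:\gcd(p,q)=1,\ pm+qn\le Q\}.
\]
This function is symmetric, is non-increasing in each variable, vanishes for $m+n>Q$, and is at most $Q^2/(mn)$.
By (F3), a Farey interval with denominators $m$ and $n$, in either order, contains exactly $N(m,n)$ points of $\FF(Q)$.

The next lemma is the Barkan--Hickerson formula in this language.

\begin{lem}\label{lem:signs}
For rational $x\in[0,1)$ we have $12s(x)=\sum_{J\ni x}\sigma(J)+O(1)$, the sum being over the Farey intervals containing $x$.
\end{lem}

\begin{proof}
The case $x=0$ is trivial, so let $x=a/b>0$ be reduced.
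Its coordinates in $(0,1)$ are $(b-a,a)$.
Suppose that it has coordinates $(p,q)$ in $J$.
If $p>q$, it lies in the left part of $J$, with coordinates $(p-q,q)$.
If $p<q$, it lies in the right part, with coordinates $(p,q-p)$.
If $p=q=1$, it is the mediant and the chain ends.

Put $\Phi(p,q)=p/q-12s(p,q)$, so that \eqref{eq:reciprocity} reads $\Phi(p,q)+\Phi(q,p)=3-1/(pq)$.
Together with the periodicity of $s$, this gives
\begin{align*}
\Phi(p,q)-\Phi(p-q,q)&=1&&(p>q),\\
\Phi(p,q)-\Phi(p,q-p)&=-1+\Bigl(\frac1{p(q-p)}-\frac1{pq}\Bigr)&&(p<q).
\end{align*}
Along the chain, $1/(pq)$ increases to $1$, so the bracketed terms are positive and have sum at most $1$.
Hence $\Phi(b-a,a)=\sum_{J\ni x}\sigma(J)+O(1)$.
Finally, $\Phi(b-a,a)=\Phi(b,a)-1=-\Phi(a,b)+O(1)=12s(x)+O(1)$.
\end{proof}

\subsection{An auxiliary asymptotic formula}

Only one sum of the weights $N(m,n)$ has to be evaluated.

\begin{lem}\label{lem:multiples}
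For every $m\in\NN$,
\[
\sum_{j\ge2}N(m,jm)=\frac{Q^2}{2\zeta(2)m^2}\bigl(\log Q+O(\log2m)\bigr).
\]
\end{lem}

\begin{proof}
For $m>Q$ the sum vanishes and the claim is trivial. Otherwise let $X=Q/m$.
We are counting the triples $(p,q,j)$ with $j\ge2$, $\gcd(p,q)=1$ and $b\coloneqq p+jq\le X$.
Given coprime $q\le b$, the condition on $j$ is $2\le j<b/q$, which leaves $b/q+O(1)$ choices.
By M\"obius inversion, the count is therefore $O(X^2)$ plus
\[
\sum_{d\le X}\mu(d)\sum_{b\le X/d}\,\sum_{q\le b}\frac bq
=\sum_{d\le X}\mu(d)\frac{X^2}{2d^2}\Bigl(\log\frac Xd+O(1)\Bigr)
=\frac{X^2}{2\zeta(2)}\bigl(\log X+O(1)\bigr).\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:main}

When periodic coefficients are summed against $N(m,n)$, only their sums over a full period matter.

\begin{prop}\label{prop:main}
Let $A>0$. For each $m\in\NN$, let $c_m\colon\ZZ\to\RR$ have period $m$, and let $C_m$ be its sum over a period.
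Suppose that every sum of $c_m$ over at most $m$ consecutive integers has absolute value at most $Am^{4/5}$. Then
\[
\frac1{\sharp\FF(Q)}\sum_{m\ge1}\sum_{n>m}c_m(n)N(m,n)=\log Q\sum_{m\ge1}\frac{C_m}{m^2}+O(A).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
To begin with, let $\alpha\in(0,1]$ be any real number.
By Lemma~\ref{lem:signs},
\begin{equation}\label{eq:swap}
12\sum_{x\in\FF_\alpha(Q)}s(x)=\sum_J\sigma(J)\,\sharp\bigl(J\cap\FF_\alpha(Q)\bigr)+O(Q^2).
\end{equation}
We sort the intervals $J$ by their end point $k/m$ of smaller denominator. Put
\begin{align*}
c^+_{m,\alpha}(n)&=\sharp\{0\le k<\alpha m: kn\equiv-1\bmod m\},\\
c^-_{m,\alpha}(n)&=\sharp\{0<k\le\alpha m: kn\equiv1\bmod m\},
\end{align*}
and let $R_\alpha(Q)=Q^{-2}\sum_{J\ni\alpha}\sharp(J\cap\FF(Q))$.
Then (F2) and (F3) give
\begin{equation}\label{eq:sorted}
\sum_{\sigma(J)=\pm1}\sharp\bigl(J\cap\FF_\alpha(Q)\bigr)
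=\sum_{m\ge1}\sum_{n>m}c^\pm_{m,\alpha}(n)N(m,n)+O\bigl(Q^2R_\alpha(Q)\bigr)
\end{equation}
for each sign.
Indeed, an interval $J\subseteq(0,\alpha)$ of that sign, with denominators $m<n$, contributes $N(m,n)$ to both sides.
An interval $J\subseteq(\alpha,1)$ contributes to neither side, and every other interval contains $\alpha$.

Both ranges for $k$ consist of $\alpha m+O(1)$ integers, and of at most $m$.
So Lemma~\ref{lem:inverses} shows that, for any set $\mathcal B$ of at most $m$ consecutive integers,
\begin{equation}\label{eq:partial}
\sum_{n\in\mathcal B}c^\pm_{m,\alpha}(n)=\alpha\frac{\varphi(m)}m\,\sharp\mathcal B+O(m^{4/5}).
\end{equation}
Hence Proposition~\ref{prop:main} applies to $c_m=c^+_{m,\alpha}-c^-_{m,\alpha}$, with an absolute constant $A$.
Here $C_m$ is the number of reduced fractions of denominator $m$ in $[0,\alpha)$, minus the number in $(0,\alpha]$.
Everything cancels except the end points, so $\sum_mC_m/m^2$ equals $1-1/w^2$ if $\alpha=v/w$, and equals $1$ if $\alpha$ is irrational.
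Reading $1/w^2$ as $0$ in the latter case, we obtain from \eqref{eq:swap} and \eqref{eq:sorted} that
\begin{equation}\label{eq:general}
\frac{12}{\sharp\FF(Q)}\sum_{x\in\FF_\alpha(Q)}s(x)=\Bigl(1-\frac1{w^2}\Bigr)\log Q+O\bigl(1+R_\alpha(Q)\bigr).
\end{equation}

Let $J_1\supset J_2\supset\dotsb$ be the chain of Farey intervals containing $\alpha$, and let $m_t\le n_t$ be the denominators of $J_t$.
Since $n_{t+1}=m_t+n_t$, we have $n_t\ge t$. Therefore
\begin{equation}\label{eq:chain}
R_\alpha(Q)=\frac1{Q^2}\sum_tN(m_t,n_t)\le\sum_{t\le Q}\frac1{t\,m_t},
\end{equation}
where $t$ runs over indices of the chain.
If $\alpha=v/w$, then (F3) gives $w\ge m_t+n_t>t$ for every such index.
Thus $R_\alpha(Q)\le\sum_{t<w}1/t\ll\log2w$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:irrational}]
We use \eqref{eq:general} and \eqref{eq:chain}.
The interval $J_t$ has length at most $1/t$, so $\alpha$ lies within $1/t$ of a fraction with denominator $m_t$.
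As $\alpha$ is irrational, this forces $m_t\to\infty$, whence $R_\alpha(Q)=o_\alpha(\log Q)$.
If $\alpha$ is not a Liouville number, there is a $\kappa>0$ such that $|\alpha-k/m|\gg_\alpha m^{-\kappa}$ for all fractions $k/m$.
Then $m_t\gg_\alpha t^{1/\kappa}$, and so $R_\alpha(Q)\ll_\alpha1$.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:prop}

Fix $m$, and let $\tilde c(n)$ be $c_m(n)-C_m$ if $m\mid n$ and $c_m(n)$ otherwise.
Then $\tilde c$ has period $m$ and sums to zero over a period.
Since $|C_m|\le Am^{4/5}$, all the partial sums $S(n)=\tilde c(m+1)+\dots+\tilde c(n)$ satisfy $|S(n)|\le2Am^{4/5}$.
As $N(m,n)$ is non-increasing in $n$ and eventually zero, summation by parts gives
\begin{align*}
\Bigl|\sum_{n>m}\tilde c(n)N(m,n)\Bigr|
&=\Bigl|\sum_{n>m}S(n)\bigl(N(m,n)-N(m,n+1)\bigr)\Bigr|\\
&\le2Am^{4/5}N(m,m+1)\le\frac{2AQ^2}{m^{6/5}}.
\end{align*}
By Lemma~\ref{lem:multiples}, it follows that
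\begin{align*}
\sum_{n>m}c_m(n)N(m,n)
&=C_m\sum_{j\ge2}N(m,jm)+O\Bigl(\frac{AQ^2}{m^{6/5}}\Bigr)\\
&=\frac{Q^2}{2\zeta(2)}\biggl(\frac{C_m}{m^2}\log Q+O\Bigl(\frac{A\log2m}{m^{6/5}}\Bigr)\biggr).
\end{align*}
Summing over $m\ge1$ and using \eqref{eq:fareycount} proves the proposition.
This completes the proofs of Theorems~\ref{thm:rational} and~\ref{thm:irrational}.\qed

\section{The by-excess algorithm and some remarks}\label{sec:remarks}

Counting only the positive intervals gives the result for $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
The chain in the proof of Lemma~\ref{lem:signs} follows the subtractive Euclidean algorithm on $(b,a)$.
It makes $a_1$ moves to the left, then $a_2$ to the right, and so on, except that the first and last moves are omitted.
By \eqref{eq:myerson}, the number of positive Farey intervals containing $x$ is therefore $\ell(x)+O(1)$.
The reflection $x\mapsto1-x$ reverses signs, so $\ell(x)-\ell(1-x)=12s(x)+O(1)$.
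The second formula now follows from Theorem~\ref{thm:rational}.

For the first formula, write $L(\alpha)$ for its left-hand side.
By \eqref{eq:partial}, Proposition~\ref{prop:main} applies to $c_m=c^+_{m,\alpha}-\alpha c^+_{m,1}$.
M\"obius inversion gives $C_m=\sum_{r\mid m}\mu(m/r)(\lceil\alpha r\rceil-\alpha r)$.
With \eqref{eq:sorted} and the bound $R_\alpha(Q)\ll\log2w$, we obtain
\[
L(\alpha)-\alpha L(1)=\frac{\log Q}{\zeta(2)}\sum_{r\ge1}\frac{\lceil\alpha r\rceil-\alpha r}{r^2}+O(\log2w).
\]

It remains to see that $L(1)=M(Q)+O(1)$.
This is Zhabitskaya's result, which at this precision has a short proof.
The function $c^+_{m,1}(n)$ is the indicator of $\gcd(m,n)=1$.
So \eqref{eq:sorted}, the symmetry of $N$ and two M\"obius inversions give
\[
\sharp\FF(Q)\,L(1)=\frac12\sum_{dd'\le Q}\mu(d)\mu(d')\,T\Bigl(\frac Q{dd'}\Bigr)+O(Q^2),
\]
where $T(X)=\sum_{i+j\le X}\tau(i)\tau(j)$ counts the solutions of $pm+qn\le X$ in $\NN^4$.
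We apply Dirichlet's formula $\sum_{i\le y}\tau(i)=\int_0^y(\log t+2\gamma)\,dt+O(y^{1/2})$ to each variable in turn. For $X\ge1$ this yields
\begin{align*}
T(X)&=\int_0^X\!\!\int_0^{X-t}(\log t+2\gamma)(\log u+2\gamma)\,du\,dt+O(X^{3/2}\log2X)\\
&=\tfrac12X^2\bigl((\log X)^2+(4\gamma-3)\log X+O(1)\bigr).
\end{align*}
Since $\sum_d\mu(d)/d^2=1/\zeta(2)$ and $\sum_d\mu(d)(\log d)/d^2=\zeta'(2)/\zeta(2)^2$, the claim follows from \eqref{eq:fareycount}.
\end{proof}

We close with two remarks on the error terms.
First, as a bound uniform in $Q$, the term $O(\log2w)$ in Theorem~\ref{thm:rational} is best possible.
For $\alpha=1/w$ and $Q=w$ we have $\FF_\alpha(Q)=\{0\}$, so the sum vanishes while the main term has order $\log w$.

Second, the error in Theorem~\ref{thm:irrational} is unbounded for some Liouville numbers.
Suppose that $0<v/w-\alpha<1/(wQ)$ with $Q=2^{w^3}$, for infinitely many reduced fractions $v/w$.
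Then $\FF_\alpha(Q)=\FF_{v/w}(Q)$.
By Theorem~\ref{thm:rational}, the average at these $Q$ falls short of $\frac1{12}\log Q$ by $\frac{\log2}{12}w+O(\log2w)$.

\end{document}
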